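\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\Rep}{\mathcal R}
\newcommand{\z}{\mathbf z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\rmk}{\noindent{\bf Remark.} }
\newcommand{\eop}{\hfill$\blacksquare$\par\bigskip}

\title{Extremal Polynomial Growth and Optimal Prediction Measures for Real Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
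We show that for every convex body $K\subset\R^d$ and every $z_0\in\C^d\setminus K$, the largest modulus at $z_0$ of a polynomial of degree at most $n$, bounded by 1 on $K$, is asymptotic to $\frac12(1+\kappa^2)e^{nV_K(z_0)}$. Here $V_K$ is the Siciak extremal function, and $\kappa\in[0,1]$ comes from an extremum problem that does not involve $n$. We characterize the points at which $\kappa=1$, evaluate the constant for strictly convex bodies and simplices, and reduce it to a problem in three real parameters for all planar bodies. For strictly convex bodies and simplices we also prove that the optimal prediction measures converge to harmonic measure on an inscribed ellipse. This extends, in asymptotic form, the solution of Bos, Levenberg and Ortega-Cerd\`a for $[-1,1]$ and a purely imaginary point.
\end{abstract}

\section{Introduction}

This paper concerns two extremum problems attached to a compact, polynomial determining set $K\subset\C^d$ and a point $z_0\notin K$. Write $\C_n[z]$ for the complex polynomials in $d$ variables of degree at most $n$. The first problem asks for the {\it extremal growth}
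\[M_n(z_0):=\max\{|p(z_0)|\,:\,p\in\C_n[z],\ \|p\|_K\le1\}.\]

The second comes from regression. Suppose that a polynomial is observed, with independent errors, at points distributed according to a probability measure $\mu$ on $K$. The variance of the least squares prediction at $z_0$ is proportional to $K_n^\mu(z_0,z_0)$, the least constant $C$ such that
\[|p(z_0)|^2\le C\int_K|p|^2\,d\mu,\qquad p\in\C_n[z]\]
(infinite if there is no such constant). A measure that minimizes this quantity is an {\it optimal prediction measure} of degree $n$.

Bos, Levenberg and Ortega-Cerd\`a \cite{BLO} proved that the two problems are equivalent; in particular
\begin{equation}\label{equiv}
\min_\mu K_n^\mu(z_0,z_0)=M_n(z_0)^2.
\end{equation}
They solved both for $K=[-1,1]$ and $z_0=ia$, $a>0$. Their value may be written as
\begin{equation}\label{imag}
M_n(ia)=\frac{1+\kappa^2}{2}\,\big(a+\sqrt{1+a^2}\big)^n,\qquad \kappa=\sqrt{1+a^2}-a.
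\end{equation}

For the interval, real points go back to Chebyshev and to Hoel and Levine \cite{HL}. The growth problem at imaginary points was studied by Freund and Ruscheweyh \cite{FR}, and at general points by Yuditskii \cite{Y} and, asymptotically, by Peherstorfer \cite{Pe}. Circular arcs are treated in \cite{CERZ}, and analytic arcs, with $z_0=\infty$, in \cite{BERW}. For smooth Jordan curves, Charpentier, Levenberg and Wielonsky \cite{CLW} showed that the optimal prediction measures converge to harmonic measure.

In several variables the natural counterpart of the interval is a {\it convex body} $K\subset\R^d$, a compact convex set with interior in $\R^d$. At a real point $z_0$ the extremal growth is then given by a Chebyshev polynomial of an affine function \cite{RS,KS}. At a general complex point, the published results known to us determine only the exponential rate
\[V_K(z_0):=\lim_{n\to\infty}\frac1n\log M_n(z_0)=\sup_n\frac1n\log M_n(z_0);\]
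see \cite{BLM,M} and the survey \cite{BMW}.

We prove in Section \ref{sLimit} that (\ref{imag}) has an asymptotic analogue for {\it every} convex body and {\it every} external point:
\[\lim_{n\to\infty}M_n(z_0)\,e^{-nV_K(z_0)}=\frac{1+\kappa^2}{2}.\]
By (\ref{equiv}) this also gives the exact asymptotics of the minimal variance. The number $\kappa$ equals $1$ unless $V_K(z_0)$ is already determined by a strip containing $K$. In that case it measures a Carath\'eodory type distance between $z_0$ and $\bar z_0$. Convexity cannot simply be dropped, as the limit need not exist for two intervals \cite{CSZ}.

Sections \ref{sEll} and \ref{sFaber} prepare the proof. In Section \ref{sValue} we decide exactly when $\kappa=1$, and evaluate the limit for planar bodies, strictly convex bodies and simplices. In Section \ref{sOPM} we study the limits of the optimal prediction measures. We do not obtain a rate of convergence, nor a finite formula for $\kappa$ for all bodies of dimension $d\ge3$.

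\section{Inscribed Ellipses and Representing Measures}\label{sEll}

From now on $K\subset\R^d$ is a convex body and $z_0\in\C^d\setminus K$. We write $\D$ for the unit disc, $\xi=e^{it}$ for a point of the unit circle $\T$, and $J(\zeta):=(\zeta+1/\zeta)/2$.

An {\it ellipse} is a Laurent polynomial $f:\C\setminus\{0\}\to\C^d$ with
\[f(e^{it})=c_0+c_1\cos t+c_2\sin t,\qquad c_0,c_1,c_2\in\R^d.\]
It is {\it degenerate} if $c_1,c_2$ are linearly dependent; otherwise it is injective on $\T$. It is {\it inscribed} if $f(\T)\subset K$. For inscribed $f$, the maximum principle applied to $\zeta^np(f(\zeta))$ gives
\begin{equation}\label{maxp}
V_K(f(\zeta))\le-\log|\zeta|,\qquad 0<|\zeta|<1.
\end{equation}
It is known \cite{BLM,M} that $V_K$ is continuous and plurisubharmonic, and that for every $z_0\notin K$ there is an inscribed ellipse with
\begin{equation}\label{ext}
f(w)=z_0,\qquad |w|=e^{-V_K(z_0)}<1.
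\end{equation}
A rotation of the parameter gives $w$ any argument we like. We fix $w$, and call an inscribed ellipse {\it extremal} if $f(w)=z_0$.

At a non-real $t$ the numbers $\cos t,\sin t$ are linearly independent over $\R$. Hence an extremal ellipse cannot have $f(\T)$ in the interior of $K$. If it did, adding a small ellipse would give an inscribed one taking the value $z_0$ at a point of modulus slightly larger than $|w|$, contrary to (\ref{maxp}). This leads to the following form of the supporting simplices and strips of Ma`u \cite{M}.

\begin{Lemma}\label{contact}
Let $f$ be extremal. There are distinct points $\eta_1,\dots,\eta_k\in\T$, $k\ge2$, real affine functions $\lambda_j\ge0$ on $K$ with $\sum_j\lambda_j\equiv1$, and numbers $\alpha_j>0$, such that
\[\lambda_j(f(\xi))=\alpha_j\big(1-\Re(\xi\bar\eta_j)\big),\qquad \sum_j\alpha_j=1,\qquad\sum_j\alpha_j\eta_j=0.\]
\end{Lemma}
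\pf Consider the compact set of pairs $(\eta,e)$, where $\eta\in\T$ and $e$ is a unit vector with $e\cdot(z-f(\eta))\ge0$ on $K$. Suppose that $0$ is not in the convex hull of these vectors $e$. Then some $v\in\R^d$ has $e\cdot v>0$ for all of them. For small $\epsilon>0$ the ellipse $f(\xi)+\epsilon|\xi-w|^2v$ lies in the interior of $K$, and it still takes the value $z_0$ at $w$. This is impossible.

So $\sum t_je_j=0$ for finitely many pairs $(\eta_j,e_j)$ and some $t_j>0$. The functions $\lambda_j:=t_je_j\cdot(z-f(\eta_j))$ have a positive constant sum, which we normalize to $1$. We add together those with the same $\eta_j$, and add any that vanish on all of $f(\T)$ to one that does not. Each $\lambda_j\circ f$ is then a non-zero, non-negative trigonometric polynomial of degree one vanishing at $\eta_j$, so it has the stated form. The relations for the $\alpha_j$ express $\sum\lambda_j\circ f=1$, and they force $k\ge2$. \eop

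We call such data a {\it contact system}. Now let $\A$ be the algebra of polynomials $g(\zeta,z)$ generated by $1,\zeta,\zeta z_1,\dots,\zeta z_d$. Thus $\zeta^np\in\A$ for $p\in\C_n[z]$. Put
\[X:=\T\times K,\qquad \z:=(w,z_0),\]
and let $\Rep$ be the convex set of probability measures $\nu$ on $X$ with $\int g\,d\nu=g(\z)$ for all $g\in\A$. Let
\[d\omega:=P_w(\xi)\,\frac{dt}{2\pi},\qquad P_w(\xi):=\frac{1-|w|^2}{|\xi-w|^2}.\]
If $f$ is extremal, then $g(\zeta,f(\zeta))$ is a polynomial in $\zeta$. Hence the image $\nu_f$ of $\omega$ under $\xi\mapsto(\xi,f(\xi))$ belongs to $\Rep$.

\begin{Lemma}\label{bary}
Let $m$ be a probability measure on $X$ that annihilates $(\xi-w)\A$. Then its marginal on $\T$ is $\omega$, and the conditional mean of $z$ given $\xi$ is an inscribed ellipse $f$, with $wf(w)=\int\xi z\,dm$.
\end{Lemma}
\pf We have $\int\xi^jdm=w^j$ for $j\ge0$, so the marginal is $\omega$. The conditional mean $f$ takes values in $K$, and $\int(\xi-w)\xi^{j}\,\xi f\,d\omega=0$ for $j\ge0$. Since $(\xi-w)P_w=(1-|w|^2)\xi/(1-\bar w\xi)$, this says that $\xi f\in H^\infty$. Being real, $f$ is a trigonometric polynomial of degree at most one. The last claim is Poisson's formula. \eop

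For $\nu\in\Rep$, let $H^2(\nu)$ be the closure of $\A$ in $L^2(\nu)$. Let $E_\nu\subset\C^d$ be the common zero set of the complex affine functions $L$ with $\xi L\in(\xi-w)H^2(\nu)$. Integration against $\nu$ shows that $E_\nu$ is a complex affine subspace containing $z_0$.

\begin{Lemma}\label{disc}
The function $V_K$ is constant on a neighbourhood of $z_0$ in $E_\nu$.
\end{Lemma}
\pf The subspace $(\xi-w)H^2(\nu)$ is closed and invariant under $\A$. Let $\mathcal E$ be its orthogonal complement in $H^2(\nu)$, and let $C_g$ be the compression to $\mathcal E$ of multiplication by $g\in\A$. Then $g\mapsto C_g$ is a homomorphism, $C_\xi=wI$, the vector $1\in\mathcal E$ is cyclic, and $C_g^*1=\overline{g(\z)}\,1$.

For a unit vector $e\in\mathcal E$, Lemma \ref{bary} applies to $|e|^2\nu$. It gives an inscribed ellipse whose value $z_e$ at $w$ satisfies
\[wL(z_e)=\langle C_{\xi L}e,e\rangle\qquad\text{for all affine }L.\]
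Let $S$ be the convex hull of the points $z_e$. It contains $z_0$ (take $e=1$). As inscribed ellipses form a convex set, (\ref{maxp}) gives $V_K\le V_K(z_0)$ on $S$. If $\xi L\in(\xi-w)H^2(\nu)$ then $C_{\xi L}1=0$, so $C_{\xi L}=0$ by cyclicity. Thus $S\subset E_\nu$.

Suppose now that $L(z_0)=0$ and $\Re L\ge0$ on $S$. The operator $C:=C_{\xi L}/w$ satisfies $C+C^*\ge0$ and $C^*1=0$. Hence $\langle(C+C^*)1,1\rangle=0$, and so $C1=0$. This means that $\xi L\in(\xi-w)H^2(\nu)$, so $L$ vanishes on $E_\nu$. Therefore $S$ has no supporting hyperplane at $z_0$ within $E_\nu$, and is a neighbourhood of $z_0$ there. The maximum principle for $V_K$ finishes the proof. \eop

\begin{Definition}
The point $z_0$ is {\rm rigid} if $V_K$ is not constant on any disc $\{z_0+\tau v:\tau\in\C,\ |\tau|\le1\}$ with $0\ne v\in\C^d$.
\end{Definition}

\begin{Proposition}\label{rigid}
At a rigid point there is exactly one extremal ellipse $f$, and $\Rep=\{\nu_f\}$. If $K$ is strictly convex or a simplex, then every $z_0\notin K$ is rigid.
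\end{Proposition}
\pf Let $z_0$ be rigid and $\nu\in\Rep$. Then $E_\nu=\{z_0\}$, so $C_g=g(\z)I$ for all $g$, and $\mathcal E=\C1$. In other words, each element of $H^2(\nu)$ with mean zero lies in $(\xi-w)H^2(\nu)$.

Let $f$ be the extremal ellipse given by Lemma \ref{bary}, and put $u:=\xi(z_j-f_j(\xi))\in\A$. The product of $u$ with any bounded function of $\xi$ has mean zero. By induction, $(\xi-w)^{-l}u\in H^2(\nu)$ for all $l\ge0$. As $u(\z)=0$, it follows that $\int(\xi-w)^{-l}u^2d\nu=0$. On $\T$ the function $\xi^{-2}$ is a uniform limit of polynomials in $1/(\xi-w)$, so $\int(z_j-f_j(\xi))^2d\nu=0$. Thus $\nu=\nu_f$. The mean of two different measures of this form is not of this form, which proves uniqueness.

For the second assertion, suppose that $V_K$ is constant on a disc with direction $v$. By (\ref{ext}) there are inscribed ellipses $f_\tau$ with $f_\tau(w)=z_0+\tau v$, $\tau\in\{\pm1,\pm i\}$. Their mean $f$ is extremal. With $u_\tau:=(f_\tau-f_{-\tau})/4$, the ellipses $f\pm u_\tau$ are inscribed, and $u_\tau(w)=\tau v/2$. Take a contact system for $f$.

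If $K$ is strictly convex, $f(\eta_1)$ and $f(\eta_2)$ are extreme points, so $u_\tau$ vanishes at $\eta_1$ and $\eta_2$. All components of $u_1$ and $u_i$ are then real multiples of one trigonometric polynomial $s$. Hence $v$ and $iv$ both lie in $s(w)\R^d$, and $v=0$.

If $K$ is a simplex, each barycentric coordinate $\lambda$ is dominated on $K$ by a multiple of some $\lambda_j$, so $\lambda(f(\eta_j))=0$. The non-negative functions $\lambda\circ(f\pm u_\tau)$ then vanish at $\eta_j$, and are real multiples of $|\xi-\eta_j|^2$. As before, the linear part of $\lambda$ vanishes at $v$. So $v=0$. \eop

\section{A Faber Type Construction}\label{sFaber}

We next construct polynomials that are large at $z_0$. The model is the use of weighted Faber polynomials in one variable \cite{W}, combined with Pommerenke's integral representation \cite{Po} as in \cite{MRW}.

Fix an extremal ellipse $f$ and a contact system, and set
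\[H_j(\zeta):=\frac{\eta_j+\zeta}{\eta_j-\zeta},\qquad \Phi(\zeta,z):=\sum_{j=1}^k\lambda_j(z)H_j(\zeta).\]
Since $\Phi$ is affine in $z$ and $\Phi(0,z)=1$, near $\zeta=0$ we have
\[\frac1{\Phi(\zeta,z)}=1+\sum_{n\ge1}F_n(z)\zeta^n,\qquad F_n\in\C_n[z].\]
For $z\in K$ this function has positive real part in $\D$. By Herglotz's theorem there is a positive measure $\sigma_z$ on $\T$, of mass $2$, with
\[\frac1{\Phi(\zeta,z)}=\frac12\int\frac{\xi+\zeta}{\xi-\zeta}\,d\sigma_z(\xi),\qquad F_n(z)=\int\bar\xi^{\,n}d\sigma_z(\xi).\]
The second formula shows that $\sigma_z$ is weak-$*$ continuous in $z$.

\begin{Lemma}\label{faber}
The sequence $F_n(z_0)-w^{-n}$ is bounded. Moreover $\sigma_{f(\xi)}(\{\xi\})=1$ for $\xi\in\T\setminus\{\eta_1,\dots,\eta_k\}$.
\end{Lemma}
\pf The function $H:=\sum\alpha_jH_j$ has positive real part and $H(0)=1$. By Schwarz's lemma, $H=(1+\zeta B)/(1-\zeta B)$ with $B$ rational and $|B|\le1$ on $\overline\D$. The identities $(\eta_j-\zeta)H_j=\eta_j+\zeta$ and $\sum\alpha_j\eta_j=0$ give
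\[\sum\alpha_j\eta_jH_j=\zeta(H+1),\qquad\sum\alpha_j\bar\eta_jH_j=(H-1)/\zeta.\]
Hence, for $s\ne0$,
\[\Phi(\zeta,f(s))=H-\frac{s(H-1)}{2\zeta}-\frac{\zeta(H+1)}{2s}=\frac{(1-\zeta/s)(1-sB)}{1-\zeta B},\]
that is,
\[\frac1{\Phi(\zeta,f(s))}=\frac1{1-\zeta/s}+\frac1{1-sB(\zeta)}-1.\]
For $s=w$ the middle term is bounded in $\D$, which gives the first claim. For the second, take $s=\xi$ and use $\sigma_z(\{\xi\})=\lim_{r\uparrow1}(1-r)/\Phi(r\xi,z)$. The middle term does not contribute, since $\xi B(\xi)=1$ only at the poles of $H$. \eop

For $g\in\A$ and $z\in K$ define
\[S_ng(z):=\int g(\xi,z)\,\bar\xi^{\,n}d\sigma_z(\xi),\qquad N(g):=\max_{z\in K}\int|g(\xi,z)|\,d\sigma_z(\xi).\]
For a monomial $g=\zeta^jz^\beta$ with $|\beta|\le j<n$, we have $S_ng=z^\beta F_{n-j}\in\C_n[z]$. So for every $g\in\A$ and all large $n$,
\begin{equation}\label{Sn}
S_ng\in\C_n[z],\qquad\|S_ng\|_K\le N(g),\qquad w^nS_ng(z_0)\to g(\z).
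\end{equation}
Setting
\[W:=\sup\{|g(\z)|\,:\,g\in\A,\ N(g)\le1\},\]
we obtain
\begin{equation}\label{lower}
W\le\liminf_{n\to\infty}|w|^nM_n(z_0)\le\limsup_{n\to\infty}|w|^nM_n(z_0)\le1.
\end{equation}

\begin{Proposition}\label{one}
We have $W=1$ in each of the following cases:

{\rm(i)} $z_0$ is rigid and $f$ is non-degenerate;

{\rm(ii)} $k\ge3$.
\end{Proposition}
\pf (i) The integral below is convex in $g$, and affine and continuous in the probability measure $\mu$ on $K$. By the Minimax Theorem \cite[Ch.~II, Thm.~7.1]{G},
\[\frac1W=\inf_{g(\z)=1}\max_\mu\iint|g|\,d\sigma_z\,d\mu(z)=\max_\mu\inf_{g(\z)=1}\iint|g|\,d\sigma_z\,d\mu(z).\]
Fix $\mu$, and let $dm:=d\sigma_z(\xi)\,d\mu(z)$, a measure of mass $2$ on $X$. The set
\[Y:=\{(\xi,f(\xi))\,:\,\xi\ne\eta_1,\dots,\eta_k\}\]
carries $\nu_f$. As $f$ is injective on $\T$, Lemma \ref{faber} gives $m(Y)\le1$. Given $0<\epsilon<1$, choose a compact set $Y'\subset X\setminus Y$ with $m(X\setminus Y')\le1+\epsilon$.

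We now argue as in Forelli's lemma \cite[Ch.~II]{G}. Since $\nu_f(Y')=0$, there is a continuous $\phi\ge0$ on $X$ with $\phi\ge\log(1/\epsilon)$ on $Y'$ and $\int\phi\,d\nu_f<\epsilon$. By the Hahn--Banach theorem and Proposition \ref{rigid},
\[\inf\{\Re v(\z)\,:\,v\in\A,\ \Re v\ge\phi\text{ on }X\}=\max_{\nu\in\Rep}\int\phi\,d\nu<\epsilon.\]
Take such a $v$ with $\Re v(\z)<\epsilon$. Then $g:=e^{v(\z)-v}$ has $g(\z)=1$ and $\int|g|\,dm\le e^\epsilon(1+3\epsilon)$. The partial sums of the exponential series lie in $\A$, equal $1$ at $\z$, and converge to $g$ uniformly on $X$. Hence $1/W\le1$.

(ii) The map $\lambda=(\lambda_1,\dots,\lambda_k)$ sends $K$ into the standard simplex $\Delta$ of dimension $k-1$. The ellipse $\lambda\circ f$ is inscribed in $\Delta$. It is non-degenerate, since three distinct points $\eta_j$ cannot lie on a line through the origin. The $F_n$ are polynomials in $\lambda$ bounded by $2$ on $\Delta$, so Lemma \ref{faber} and (\ref{maxp}) give $V_\Delta(\lambda(z_0))=-\log|w|$.

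Thus $\lambda\circ f$ is extremal for $\Delta$ and $\lambda(z_0)$, and the coordinates form a contact system for it. By Proposition \ref{rigid}, part (i) applies to $\Delta$. Since $\sigma_z$ depends only on $\lambda(z)$, any admissible $g$ for $\Delta$ gives an admissible $g(\zeta,\lambda(z))$ for $K$ with the same value. So $W=1$. \eop

\section{A Szeg\H{o}--Widom Type Limit Theorem}\label{sLimit}

\begin{Definition}
The point $z_0$ is {\rm flat} if there is a real affine function $\ell$ with $|\ell|\le1$ on $K$ and $\ell(z_0)=J(w)$ for some $w$ of modulus $e^{-V_K(z_0)}$.
\end{Definition}

If a contact system has $k=2$, we may rotate the parameter so that $\eta_1=1$ and $\eta_2=-1$. Then $\ell=\lambda_2-\lambda_1$ shows that $z_0$ is flat. So Proposition \ref{one} settles all points that are not flat.

Suppose then that $z_0$ is flat, and fix $\ell$ and $w$. For an inscribed ellipse $f$,
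\begin{equation}\label{ellJ}
\ell(f(w))=J(w)\quad\Longrightarrow\quad\ell\circ f=J.
\end{equation}
Indeed, $\ell\circ f-J$ vanishes at $w$, so on $\T$ it is a real multiple of $|\xi-w|^2$. It is $\le0$ at $\xi=1$ and $\ge0$ at $\xi=-1$, so the multiple is zero.

We may therefore use the contact system $(1\mp\ell)/2$ with $\eta=\pm1$, and at a flat point we always do so. It gives
\[\Phi(\zeta,z)=\frac{1-2\ell(z)\zeta+\zeta^2}{1-\zeta^2},\qquad\sigma_z=\delta_\xi+\delta_{\bar\xi}\quad\text{where }\Re\xi=\ell(z).\]
Let
\[Z:=\{(\xi,z)\in X\,:\,\Re\xi=\ell(z)\}.\]
This set carries $\nu_f$ for each extremal $f$. We write $\tilde g$ and $\tilde m$ for the images of a function and of a measure under the involution $(\xi,z)\mapsto(\bar\xi,z)$ of $Z$. Then
\[N(g)=\big\|\,|g|+|\tilde g|\,\big\|_Z,\]
and this formula defines a norm on $C(Z)$. The problem defining $W$ is now a multivariate form of the one solved for Jordan arcs in \cite{BERW}.

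\begin{Lemma}\label{upper}
At a flat point, $\limsup_{n\to\infty}|w|^nM_n(z_0)\le W$.
\end{Lemma}
\pf By the Hahn--Banach theorem there is a complex measure $\tau$ on $Z$ with
\[\int g\,d\tau=g(\z)\quad(g\in\A),\qquad\Big|\int\phi\,d\tau\Big|\le W\,N(\phi)\quad(\phi\in C(Z)).\]
Put $m:=|\tau|+|\tilde\tau|$. We claim that if $p_n\in\C_n[z]$ and $\|p_n\|_K\le1$, then for every integer $j$ with $|j|\ge2$,
\begin{equation}\label{null}
\xi^{jn}p_n\to0\quad\text{weak-$*$ in }L^\infty(m).
\end{equation}
Let $j\ge2$, $g\in\A$ and $l\ge0$. For large $n$,
\[\int\xi^{jn}p_n\,\xi^{-l}g\,d\tau=w^{jn-l}p_n(z_0)g(\z),\]
which tends to $0$ because $|p_n(z_0)|\le|w|^{-n}$. As $K$ is real, the functions $\xi^{-l}g$ are dense in $C(Z)$ by the Stone--Weierstrass theorem. This gives weak-$*$ convergence to $0$ in $L^\infty(|\tau|)$. The same holds for $j\le-2$ by conjugation, since $\overline{p_n}$ agrees on $K$ with a polynomial of degree at most $n$. The involution changes $j$ to $-j$, and (\ref{null}) follows.

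Now let $|p_n(z_0)|=M_n(z_0)$. Pass to a subsequence which realizes the upper limit and along which $\xi^np_n\to G$ weak-$*$ in $L^\infty(m)$. Then $\xi^{-n}p_n\to\tilde G$, and the upper limit equals $|\int G\,d\tau|$. For $|\epsilon|=1$ and an integer $L\ge2$, consider the Fej\'er kernels
\[k_n:=\sum_{|j|<L}\Big(1-\frac{|j|}L\Big)(\epsilon\xi^{2n})^j\ge0.\]
By (\ref{null}), applied to $1$ and to $p_n$, we have the weak-$*$ limits
\[k_n\to1,\qquad\xi^np_nk_n\to G+(1-1/L)\,\bar\epsilon\,\tilde G.\]
Since $|\xi^np_nk_n|\le k_n$, the second limit has modulus at most $1$ almost everywhere. Letting $L\to\infty$, with $\epsilon$ in a countable dense set, we get
\[|G|+|\tilde G|\le1\qquad m\text{-a.e.}\]
(This is a local form of Visser's inequality for the two extreme coefficients of a polynomial.)

Finally, take continuous functions $\phi_l\to G$ $m$-a.e. The functions $\phi_l/\max(1,|\phi_l|+|\tilde\phi_l|)$ have $N\le1$ and also tend to $G$ $m$-a.e. Hence $|\int G\,d\tau|\le W$. \eop

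It remains to compute $W$. For $g\in\A$, let $g^*\in\A$ be obtained by conjugating the coefficients, and put $\bar\z:=(\bar w,\bar z_0)$. Then $g^*=\overline{\tilde g}$ on $Z$, and $g^*(\bar\z)=\overline{g(\z)}$. Define
\begin{equation}\label{kappa}
\kappa:=\tfrac12\sup\{|g(\z)-g(\bar\z)|\,:\,g\in\A,\ \|g\|_Z\le1\}\in[0,1].
\end{equation}
Multiplying $g$ by a unimodular constant and passing to $h=(g+g^*)/2$, we see that $\kappa$ is also the supremum of $\Im h(\z)$ over $h\in\A$ with $h=h^*$ and $\|h\|_Z\le1$.

\begin{Lemma}\label{Wkappa}
At a flat point, $W=(1+\kappa^2)/2$.
\end{Lemma}
\pf Let $h=h^*$, $\|h\|_Z\le1$ and $r:=\Im h(\z)\ge0$. For $g:=(1-irh)^2/(2+2r^2)$ we have $|g(\z)|\ge(1+r^2)/2$, and on $Z$
\[|g|+|\tilde g|=\frac{|1-irh|^2+|1+irh|^2}{2+2r^2}=\frac{1+r^2|h|^2}{1+r^2}\le1.\]
Hence $W\ge(1+\kappa^2)/2$.

Conversely, let $N(g)<1$. The map $\mathbf g:=(g,g^*)$ sends $Z$ to a compact subset of the convex domain $\Omega:=\{u\in\C^2:|u_1|+|u_2|<1\}$. Its means $\mathbf g(\z)$ and $\mathbf g(\bar\z)$ with respect to $\nu_f$ and $\tilde\nu_f$ also lie in $\Omega$. By Lempert's theorem \cite{L,JP}, any two points of a bounded convex domain lie on a holomorphic disc that has a holomorphic left inverse. So there are holomorphic maps $\varphi:\D\to\Omega$ and $\psi:\Omega\to\D$, and $r\in[0,1)$, with
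\[\psi\circ\varphi={\rm id},\qquad\varphi(ir)=\mathbf g(\z),\qquad\varphi(-ir)=\mathbf g(\bar\z).\]
The Taylor polynomials $\psi_l$ of $\psi$ converge locally uniformly in $\Omega$. Testing (\ref{kappa}) with $\psi_l\circ\mathbf g$ gives $r\le\kappa$.

Apply Poisson's formula to $\varphi_1(\zeta)/(1-ir\zeta)^2$ at $ir$, and to $\varphi_2(\zeta)/(1+ir\zeta)^2$ at $-ir$. The two resulting kernels have the same modulus, and so
\begin{align*}
2|g(\z)|=|\varphi_1(ir)|+|\varphi_2(-ir)|
&\le(1+r^2)\int_0^{2\pi}\big(|\varphi_1|+|\varphi_2|\big)\frac{1-r^4}{|1+r^2\xi^2|^2}\,\frac{dt}{2\pi}\\
&\le1+r^2\le1+\kappa^2.
\end{align*}
\eop

Combining (\ref{lower}), Proposition \ref{one}(ii) and the last two lemmas, we have our main result.

\begin{Theorem}\label{main}
Let $K\subset\R^d$ be any convex body and $z_0\in\C^d\setminus K$. Then
\[\lim_{n\to\infty}M_n(z_0)\,e^{-nV_K(z_0)}=W=\frac{1+\kappa^2}{2},\]
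where $\kappa$ is given by {\rm(\ref{kappa})} if $z_0$ is flat, and $\kappa:=1$ otherwise. Consequently
\[\min_\mu K_n^\mu(z_0,z_0)\sim\tfrac14(1+\kappa^2)^2e^{2nV_K(z_0)}.\]
\end{Theorem}

\rmk For polynomials with {\it real} coefficients, the case studied by Erd\H{o}s \cite{E} on the interval, the corresponding limit is always $1/2$. Indeed, $p\circ f$ is then a real trigonometric polynomial bounded by $1$, so $|p(z_0)|\le\cosh(nV_K(z_0))$ by the inequality of Duffin and Schaeffer \cite{DS}. At a flat point the Chebyshev polynomial $T_n$ gives $|T_n(\ell(z_0))|\ge\sinh(nV_K(z_0))$. At any other point, write an extremal polynomial as $p+iq$ with $p,q$ real. One of $|p(z_0)|,|q(z_0)|$ is at least $M_n(z_0)/2$. \eop

\section{The Value of the Limit}\label{sValue}

Let $z_0$ be flat, and let $A_Z$ be the closure of $\A$ in $C(Z)$. The evaluations at $\z$ and $\bar\z$ extend to characters of $A_Z$. Composing with automorphisms of $\D$, one finds
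\[\rho:=\sup\{|g(\bar\z)|\,:\,g\in\A,\ \|g\|_Z\le1,\ g(\z)=0\}=\frac{2\kappa}{1+\kappa^2}.\]
Hence
\begin{equation}\label{Wdelta}
W=\frac1{1+\delta},\qquad\delta:=\sqrt{1-\rho^2}.
\end{equation}
We treat $d=1$ and $d=2$ first.

\subsection{Dimension $d=1$}
For $K=[-1,1]$ and $z_0=J(w)$, $A_Z$ is the disc algebra. So $\rho=|w-\bar w|/|1-w^2|$, and
\begin{equation}\label{interval}
W=\frac1{1+\delta_0},\qquad\delta_0:=\frac{1-|w|^2}{|1-w^2|}.
\end{equation}
This is the case treated in \cite{Pe}. For real $w$ it gives $1/2$, and for imaginary $w$ it gives the constant $(1+|w|^2)/2$ of (\ref{imag}).

\subsection{Dimension $d=2$}
At a flat point choose affine coordinates $(x,y)$ with $\ell=x$, and write
\[K=\{-1\le x\le1,\ \phi_-(x)\le y\le\phi_+(x)\},\qquad z_0=(x_0,y_0).\]
The extremal ellipses have the form $(J,u)$. Let $\gamma$ be the supremum of those $s\in[0,1)$ for which there are an extremal ellipse $(J,u)$ and a complex affine function $L$, with $L(x_0)=y_0$, such that
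\begin{equation}\label{plane}
s^2\,|\phi_\pm(x)-L(x)|^2\le\big(\phi_\pm(x)-u(\xi)\big)\big(\phi_\pm(x)-u(\bar\xi)\big)
\end{equation}
for both signs and all $\xi\in\T$, where $x=\Re\xi$. Here $u$ depends on at most one real parameter, and $L$ on one complex parameter.

\begin{Theorem}\label{planar}
At a flat point of a planar convex body, $W=1/(1+\gamma\delta_0)$.
\end{Theorem}
\pf We must show that $\delta=\gamma\delta_0$. The use of $2\times2$ matrices follows Agler's approach to the Carath\'eodory distance \cite{A}, and the use of reproducing kernels follows \cite{CLeW}.

Suppose that (\ref{plane}) holds, and put
\[\Gamma:=\begin{pmatrix}1&s\\s&1\end{pmatrix},\qquad U(\zeta):=\begin{pmatrix}u(\zeta)&sL(J(\zeta))\\sL^*(J(\zeta))&u(1/\zeta)\end{pmatrix},\]
where $L^*$ has the conjugate coefficients. On $\T$ the matrix $U$ is Hermitian, and (\ref{plane}) says that $\phi_-\Gamma\le U\le\phi_+\Gamma$. So $\Lambda:=\Gamma^{-1/2}U\Gamma^{-1/2}$ is Hermitian there, with spectrum in $[\phi_-,\phi_+]$. The rows $e_1,e_2$ of $\Gamma^{1/2}$ are unit vectors with
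\[e_1e_2^*=s,\qquad e_1\Lambda(w)=y_0e_1,\qquad e_2\Lambda(\bar w)=\bar y_0e_2.\]
Let $g\in\A$, $\|g\|_Z\le1$ and $g(\z)=0$. Then $G(\zeta):=g(\zeta,J(\zeta),\Lambda(\zeta))$ is a matrix polynomial of norm at most $1$ on $\T$, with $e_1G(w)=0$ and $e_2G(\bar w)=g(\bar\z)e_2$. With $w_1=w$ and $w_2=\bar w$, its Pick matrix
\[\left[\frac{e_i\big(I-G(w_i)G(w_j)^*\big)e_j^*}{1-w_i\bar w_j}\right]_{i,j=1,2}\]
is positive semidefinite. Taking the determinant gives $1-|g(\bar\z)|^2\ge s^2\delta_0^2$. Hence $\delta\ge\gamma\delta_0$.

For the converse we may assume that $\delta>0$. By the Hahn--Banach theorem there is a probability measure $m_0$ on $Z$ with $|g(\bar\z)|\le\rho\int|g|\,dm_0$ whenever $g(\z)=0$. Let $m:=m_0+\epsilon(\nu_f+\tilde\nu_f)$ with $\epsilon>0$ small. The evaluations at $\z$ and $\bar\z$ have reproducing kernels in the closure of $\A$ in $L^2(m)$. The second kernel has norm at least $(1+2\epsilon)^{-1/2}$, and distance at most $\rho$ from the span of the first. So the normalized kernels $k_1,k_2$ satisfy
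\[|\theta|^2\ge1-(1+2\epsilon)\rho^2>0,\qquad\theta:=\langle k_2,k_1\rangle.\]

Put $\nu_j:=|k_j|^2m$ and $\chi:=k_2\bar k_1m$. Then $\nu_1,\tilde\nu_2\in\Rep$. By Lemma \ref{bary} there are extremal ellipses $(J,u_1)$ and $(J,u_2)$ such that the marginals on $\T$ of $\nu_1,\ y\nu_1,\ \nu_2,\ y\nu_2$ have the densities
\[P_w,\qquad u_1(\xi)P_w,\qquad P_{\bar w},\qquad u_2(\bar\xi)P_{\bar w}.\]
For $g\in\A$ we have $\int g\,d\chi=\theta g(\z)$ and $\int\bar g\,d\chi=\theta\,\overline{g(\bar\z)}$. Hence $\int\xi^jd\chi=\theta w^{|j|}$ for all integers $j$, and $\int\xi^j(y-y_0)\,d\chi=0$ for $j\ne0$. The marginals of $\chi$ and $y\chi$ therefore have the densities $\theta\Pi$ and $\theta L(x)\Pi$, where $L$ is affine, $L(x_0)=y_0$, and
\[\Pi:=\frac{1-w^2}{(1-w\xi)(1-w\bar\xi)}=\frac{1-w^2}{2w(x_0-x)},\qquad|\Pi|^2=\frac{P_wP_{\bar w}}{\delta_0^2}.\]

Now apply the Cauchy--Schwarz inequality to $k_2\bar k_1$ on the part of $Z$ above an arc of $\T$, and shrink the arc to a point. With weight $1$ this gives $s:=|\theta|/\delta_0\le1$. With the weights $\pm(\phi_\pm(x)-y)\ge0$ it gives
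\[s^2|\phi_\pm-L|^2\le\big(\phi_\pm-u_1(\xi)\big)\big(\phi_\pm-u_2(\bar\xi)\big).\]
Multiply this by the same inequality at $\bar\xi$, take square roots, and use the arithmetic-geometric mean inequality. The result is (\ref{plane}) for $u=(u_1+u_2)/2$. So $\gamma\delta_0\ge|\theta|$, and letting $\epsilon\to0$ gives $\gamma\delta_0\ge\delta$. \eop

For the square we obtain the following continuation of (\ref{imag}).

\begin{Corollary}
Let $K=[-1,1]^2$, $a>0$ and $1<y_0<R:=\sqrt{1+a^2}$. Then
\[M_n(ia,y_0)\sim\frac{R}{R+\sqrt{R^2-y_0^2}}\,(a+R)^n.\]
\end{Corollary}
\pf The extremal function of a product is the maximum of those of its factors. So the point is flat, with $\ell=x$, $w=-i(R-a)$ and $\delta_0=a/R$. The extremal ellipses have $u=\alpha-\beta\sin t$, where $\alpha+\beta R=y_0$ and $\beta>0$.

At $x=0$, (\ref{plane}) and the triangle inequality give $2s\le r_++r_-=:2s_0$, where $r_\pm:=\sqrt{(1\pm\alpha)^2-\beta^2}$. Here $s_0<1$, and we may assume $s_0>0$. Then $r_\pm=s_0\pm\alpha/s_0$, whence
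\[\frac{\alpha^2}{s_0^2}+\frac{\beta^2}{1-s_0^2}=1.\]
By the Cauchy--Schwarz inequality, $y_0^2\le s_0^2+(1-s_0^2)R^2$. Thus $\gamma\le\sqrt{R^2-y_0^2}/a$.

Conversely, let $s$ be this bound, and take
\[\alpha=\frac{s^2}{y_0},\qquad\beta=\frac{(1-s^2)R}{y_0},\qquad L(x)=\frac1{y_0}-\frac{i(y_0^2-1)}{ay_0}\,x.\]
Then $\alpha+\beta R=y_0$ and $r_\pm=s(1\pm1/y_0)$, so the ellipse is extremal. The right side of (\ref{plane}) is $r_\mp^2+\beta^2x^2$, and the left side is $r_\mp^2+(sa/R)^2\beta^2x^2$. So (\ref{plane}) holds, and $\gamma=s$. \eop

\subsection{Arbitrary dimension}
We can say in every dimension when the limit is less than $1$.

\begin{Theorem}\label{crit}
Let $z_0$ be flat, and let $f(e^{it})=c_0+c_1\cos t+c_2\sin t$ be any extremal ellipse. Then $W<1$ if and only if
\[V_K(z_0+\tau c_2)=V_K(z_0)\qquad\text{for all sufficiently small }\tau\in\C.\]
\end{Theorem}
\pf We use Gleason parts \cite[Ch.~VI]{G}. Call two characters of $A_Z$ equivalent, written $\approx$, if their difference has norm less than $2$. This is an equivalence relation, and the members of a connected holomorphic family of characters are equivalent. By a theorem of Bishop, equivalent characters have representing measures each bounded by a constant multiple of the other. By Theorem \ref{main}, $W<1$ means that $\z\approx\bar\z$.

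If $F$ is an inscribed ellipse with $\ell\circ F=J$, then $g\mapsto g(\zeta,F(\zeta))$, $\zeta\in\D$, is a holomorphic family of characters. This applies to $f_-(\zeta):=f(1/\zeta)$ and to $f_0:=(f+f_-)/2$, which satisfy
\[f_-(\bar w)=\bar z_0,\qquad f_0(\bar w)=\overline{f_0(w)}.\]
If $c_2=0$ then $f=f_0$ and both conditions hold. So assume that $c_2\ne0$. Then $f_-(w)$ is a point other than $z_0$ on the line $z_0+\C c_2$, and $\ell=J(w)$ on this line.

Suppose that $\z\approx\bar\z$. Then $\z\approx(w,f_-(w))$. By Bishop's theorem there is $\nu\in\Rep$ for which the evaluation at $(w,f_-(w))$ is bounded on $H^2(\nu)$. This evaluation annihilates $(\xi-w)H^2(\nu)$, so $f_-(w)\in E_\nu$. The whole line then lies in $E_\nu$, and Lemma \ref{disc} applies.

Conversely, suppose that $V_K$ is constant on a disc about $z_0$ in the line. Let $S$ be the convex hull of this disc and $f_-(w)$. By (\ref{ext}) and convexity, each $z\in S$ is the value at $w$ of an inscribed ellipse. By (\ref{ellJ}), $(w,z)$ is therefore a character of $A_Z$. Both $z_0$ and $f_0(w)$ are interior to $S$ relative to the line, so $\z\approx(w,f_0(w))$. As $g\mapsto g^*$ is an isometry, also $\bar\z\approx(\bar w,f_0(\bar w))$. The family given by $f_0$ joins these two characters, so $\z\approx\bar\z$. \eop

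At rigid points the answer is completely explicit.

\begin{Corollary}\label{dich}
Let $K$ be strictly convex or a simplex, or more generally let $z_0$ be rigid. If the extremal ellipse is non-degenerate, then $M_n(z_0)\sim e^{nV_K(z_0)}$. If it is degenerate, then $z_0$ is flat, $M_n(z_0)$ equals the extremal growth for $[-1,1]$ at $\ell(z_0)$ for every $n$, and $W$ is given by {\rm(\ref{interval})}.
\end{Corollary}
\pf The first case is Proposition \ref{one}(i). If $f$ is degenerate, so is $\lambda\circ f$. Hence $k=2$, and $z_0$ is flat. Then $\ell\circ f=J$ and the linear dependence of $c_1,c_2$ force $c_2=0$. The affine maps $x\mapsto c_0+c_1x$ and $\ell$ carry $[-1,1]$ into $K$ and $K$ into $[-1,1]$, and they exchange $\ell(z_0)$ and $z_0$. So the two extremal values agree. \eop

\rmk For the unit ball, Lundin's formula \cite{BMW} reads $\cosh2V_K(z)=|z|^2+|z\cdot z-1|$, and a degenerate extremal ellipse is a diameter. So $W=1$ whenever $\Re z_0$ and $\Im z_0$ are linearly independent. The cube behaves in the opposite way. There $V_K(z)=\max_jV_{[-1,1]}(z_j)$, and Theorem \ref{crit} gives $W<1$ on the dense open set where this maximum is attained only once. \eop

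\section{The Limit of the Optimal Prediction Measures}\label{sOPM}

In several variables an optimal prediction measure need not be unique. The next result applies to any choice.

\begin{Theorem}\label{opm}
Let $K\subset\R^d$ be a convex body, $z_0\in\C^d\setminus K$, and let $\mu_n$ be an optimal prediction measure of degree $n$. Every weak-$*$ limit point of $(\mu_n)$ is the marginal on $K$ of a measure in $\Rep$. If $K$ is strictly convex or a simplex, or more generally if $z_0$ is rigid, then with $f$ the extremal ellipse,
\[\lim_{n\to\infty}\int_K\phi\,d\mu_n=\int_0^{2\pi}\phi(f(e^{it}))\,\frac{1-|w|^2}{|e^{it}-w|^2}\,\frac{dt}{2\pi},\qquad\phi\in C(K).\]
\end{Theorem}
\pf Let $\mu_n\to\mu$ along a subsequence. For real $\phi\in C(X)$ define the sublinear functional
\[Q(\phi):=\int_K\max_{\xi\in\T}\phi(\xi,z)\,d\mu(z).\]
Take $g,v\in\A$ with $N(g)\le1$, and $\epsilon>0$. The polynomials $p_n:=S_n\big(g(1+\epsilon v)\big)$ satisfy
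\[|p_n(z)|^2\le1+2\epsilon\max_\xi\Re v(\xi,z)+\epsilon^2\|v\|_X^2,\qquad z\in K.\]
By (\ref{equiv}), $|p_n(z_0)|^2\le M_n(z_0)^2\int|p_n|^2d\mu_n$. Multiply by $|w|^{2n}$ and pass to the limit, using (\ref{Sn}) and Theorem \ref{main}. We get
\[|g(\z)|^2\,|1+\epsilon v(\z)|^2\le W^2\big(1+2\epsilon\,Q(\Re v)+\epsilon^2\|v\|_X^2\big).\]
Taking the supremum over $g$ cancels $W^2$. Letting $\epsilon\to0$ then gives $\Re v(\z)\le Q(\Re v)$.

By the Hahn--Banach theorem, $\Re v\mapsto\Re v(\z)$ extends to a linear functional $\nu\le Q$ on the real continuous functions on $X$. It is positive, since $Q(\phi)\le0$ for $\phi\le0$. So $\nu\in\Rep$. On functions of $z$ alone $Q$ is linear, and hence the marginal of $\nu$ on $K$ is $\mu$. At a rigid point $\nu=\nu_f$, by Proposition \ref{rigid}. \eop

\rmk Let $K$ be the unit disc in $\R^2$ and $z_0=(\cosh v,\,i\beta\sinh v)$, with $v>0$ and $0<\beta\le1$. Then $M_n(z_0)\sim e^{nv}$, which is asymptotically twice the value $\cosh nv$ for $\beta=0$. The optimal prediction measures converge to the measure
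\[\frac{\sinh v}{\cosh v-\cos t}\,\frac{dt}{2\pi}\]
on the ellipse $(\cos t,\beta\sin t)$.

Without rigidity, convergence may fail. For $K=[-1,1]^2$ and $z_0=(2,0)$ we have $M_n(z_0)=T_n(2)$. The Hoel--Levine measures remain optimal when placed on either of the disjoint segments $y=0$ and $y=(x-2)/3$, and one may alternate between the two. \eop

\end{document}
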